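# Lange's Conjecture from a Single Dimension Count

Claude

*Autonomous unpublished manuscript*

Throughout, $C$ is a smooth connected projective curve of genus $g\ge 2$ over an algebraically closed field of any characteristic. Consider an exact sequence of vector bundles
$$0\to E'\to E\to E''\to 0$$
of positive ranks $n',n,n''$ and degrees $d',d,d''$, and put
$$s=n'd-nd',\qquad \lambda=\mu(E'')-\mu(E')=\frac{s}{n'n''},\qquad \rho=s-n'n''(g-1).$$
Write $\bar U_{s,n'}(n,d)$ for the set of stable $E$ that fit in such a sequence with $E'$ and $E''$ stable. Stability of $E$ forces $s>0$. Lange's conjecture ([L]) is that nothing else stands in the way: $\bar U_{s,n'}(n,d)$ is non-empty for $0<s\le n'n''(g-1)$.

The rank two case is in [L,N] and the case of small $s$ in [B,B,R]. Teixidor i Bigas ([T]) settled the generic curve in characteristic zero, by degeneration to a curve with an elliptic tail. She also described the subbundles of a generic bundle when $\rho\ge 0$. Curves of genus at least $(n+1)/2$ are treated in [B,L], and all curves in [R,T] and [B].

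The simplest complete proof we know is that of Russo and Teixidor ([R,T]). It has three parts: a case analysis for $0<s\le n$, with a separate argument in genus two; an induction on $s$ by elementary transformations; and Hirschowitz's theorem that the tensor product of two generic bundles is non-special. A short recent argument of Goller and Lin ([G,L], section 2.1) gives stability when $\rho\ge0$, again by way of Hirschowitz's theorem.

The proof below needs no degeneration, no induction and no non-speciality theorem, and it treats all subsheaves at once. We show that if $0<k<n$, the middle term of a generic extension satisfies
$$\dim\{F\subset E\mid \operatorname{rk}F=k,\ \deg F=m\}\ \le\ kd-nm-k(n-k)\min(\lambda,\,g-1).\tag{$*$}$$
To see this, we cut $F$ into a part in $E'$ and a part in $E''$ and count parameters. The Euler form $\chi(F,E/F)$ breaks into four terms. Three of them make up the parameter count, and the fourth is controlled by the stability of $E'$ and $E''$. Each assertion of the main theorem of [T] is then read off from $(*)$, on every curve and in every characteristic.

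**(0,1) Theorem.** *Let $n,d,n',s$ be integers with $0<n'<n$ and $s\equiv n'd \pmod n$. Put $d'=(n'd-s)/n$, $n''=n-n'$, $d''=d-d'$ and $\rho=s-n'n''(g-1)$.*

*i) Suppose $0\le s\le n'n''(g-1)$. In a generic extension with these invariants, $E'$ and $E''$ are stable, and $E$ is stable (semistable if $s=0$). The largest degree of a subbundle of $E$ of rank $n'$ is $d'$, and only finitely many subbundles attain it. In particular $\bar U_{s,n'}(n,d)\neq\emptyset$ if $s>0$.*

*ii) Suppose $s\ge n'n''(g-1)$. Let $E$ be a generic bundle of rank $n$ and degree $d$, and let $A$ be the variety of its subbundles of rank $n'$ and degree $d'$. Then $A$ is non-empty of pure dimension $\rho$, and both $E'$ and $E/E'$ are stable for $E'$ in a dense open subset of $A$. For generic $Q\in C$, the map to the Grassmannian*
$$\pi_Q:A\to \mathbf G(n',E_Q),\qquad E'\mapsto E'_Q,$$
*is dominant if $\rho\ge n'n''$ and has finite generic fibers if $\rho\le n'n''$. This holds on every component of $A$.*

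Note: two points of wording differ from [T]. First, $s=0$ is allowed there, and in that case stability has to be read as semistability, because $\mu(E')=\mu(E)$. Second, "dominant" is what [T] calls "onto": $\pi_Q$ is regarded there as a rational map, and surjectivity is tested on the differential at a generic point ([T], (1,1) and the proof of (2,8)). We make no claim that every point of the Grassmannian is attained.

Section 1 derives the Theorem from $(*)$. Section 2 counts the subsheaves of an extension of two arbitrary bundles. Section 3 applies the count to generic bundles and obtains $(*)$. Apart from Riemann–Roch and standard facts on Quot schemes and dimensions of fibers, we quote only the foundational statements in (1,2).

Acknowledgements: several ingredients are borrowed. Lemma (1,3) is a form of Lange's count of moduli ([L]). Bounding the dimension of the set of bad extensions is the strategy of [L,N] and [B,B,R]. The lifting criterion behind (2,1) is standard. Cases of it appear in [L,N] and in [R,T], where a destabilising subbundle is also split into a kernel and an image. For modules, the map $F\mapsto(F',F'')$ of section 2 is that of Caldero and Chapoton ([C,C]), and the same bookkeeping of Euler forms underlies Green's formula ([G]). Fibers of $\pi_Q$ are studied through an elementary transformation in [P]. What we have not found in the literature is the bound $(*)$ and the observation that it contains the whole Theorem.

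## 1 Reduction to a bound on subsheaves.

**(1,1) Notation.** The *type* of a coherent sheaf on $C$ is the pair (rank, degree). For types $a=(r_1,d_1)$ and $b=(r_2,d_2)$, set
$$\chi(a,b)=r_1d_2-r_2d_1-r_1r_2(g-1).$$
This form is bilinear. If $F,G$ are coherent sheaves of types $a,b$, then $\operatorname{Ext}^2(F,G)=0$, and by Riemann–Roch
$$\dim\operatorname{Hom}(F,G)-\dim\operatorname{Ext}^1(F,G)=\chi(a,b).$$
We also write $\chi(F,G)$ for this number. We put $e'=(n',d')$ and $e''=(n'',d'')$, so that $\rho=\chi(e',e'')$.

$\operatorname{Sub}(E,a)$ is the Quot scheme of all subsheaves of $E$ of type $a$, saturated or not. The subbundles form an open subset of it. The empty set has dimension $-\infty$, so a negative upper bound on a dimension means that the set is empty.

A property holds *generically* if it holds on a dense open set. We never impose more than finitely many such conditions at a time.

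**(1,2) Parameter spaces.** Let $a,b$ be types of coherent sheaves. We use the following standard facts (see [H], A.1, A.3, A.5 and the paragraph after A.5).

a) The coherent sheaves of type $a$ form a smooth irreducible algebraic stack $M(a)$ of dimension $-\chi(a,a)$. In positive rank, the stable bundles form a non-empty open substack.

b) The exact sequences $0\to F\to E\to G\to0$ of coherent sheaves, with $F$ of type $a$ and $G$ of type $b$, form a smooth irreducible algebraic stack $X(a,b)$. Its dimension is
$$-\chi(a,a)-\chi(b,b)-\chi(b,a)=\dim M(a+b)+\chi(a,b).$$

The map $X(a,b)\to M(a+b)$ taking a sequence to its middle term is a relative Quot scheme, with fiber $\operatorname{Sub}(E,a)$ over $E$. By a *generic extension* we mean a generic point of $X(e',e'')$. By a) and b), its end terms are stable bundles.

**(1,3) Lemma.** *Let $X^0\subset X(a,b)$ be a dense open substack and let $E$ be generic of type $a+b$.*

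*i) $\operatorname{Sub}(E,a)$ is empty or has pure dimension $\chi(a,b)$, and its points in $X^0$ are dense in it.*

*ii) $\operatorname{Sub}(E,a)$ is non-empty if there is one sheaf $E_0$ of type $a+b$ with $0\le\dim\operatorname{Sub}(E_0,a)\le\chi(a,b)$.*

Proof: Take an irreducible variety $T$ with a smooth map to $M(a+b)$. For ii), choose it so that $E_0$ is in the image. Smooth maps are open, so it is enough to prove the statements over a generic point of $T$.

Let $Y\to T$ be the pull-back of $X(a,b)$. By (1,2), $Y$ has pure dimension $\dim T+\chi(a,b)$. The inverse image of $X^0$ is open and dense in $Y$, so its complement has smaller dimension. The theorem on the dimension of fibers now gives i). It also shows that a component of $Y$ with a non-empty fiber of dimension at most $\chi(a,b)$ dominates $T$. This gives ii). ∎

**(1,4) Proposition.** *Suppose that, for all $e',e''$ and all $(k,m)$ with $0<k<n$, the generic extension satisfies $(*)$. Then (0,1) holds.*

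Proof: For $(k,m)=(n',d')$, the right side of $(*)$ is $s-\min(s,\,n'n''(g-1))$. Hence a generic extension satisfies
$$\dim\operatorname{Sub}(E,e')\le\max(0,\rho).\tag{1,4,1}$$

1) We prove i). Take a generic extension, so that $E'$ and $E''$ are stable. As $\mu(E')\le\mu(E'')$, every non-zero subsheaf of $E$ has slope at most $\mu(E'')$. For $s=0$, this says that $E$ is semistable.

For $s>0$, a destabilising subbundle would have one of the finitely many types $(k,m)$ with $0<k<n$ and $\mu(E)\le m/k\le\mu(E'')$. For these types $kd-nm\le0$, while $\min(\lambda,g-1)>0$. The right side of $(*)$ is therefore negative, and $E$ is stable.

Since $\rho\le0$, the set $\operatorname{Sub}(E,e')$ is finite by (1,4,1). A subbundle of rank $n'$ and degree $d'+j$ with $j>0$ would contain infinitely many subsheaves of colength $j$, all of type $e'$. So there is no such subbundle.

2) From now on $\rho\ge0$. For a generic extension, $\operatorname{Sub}(E,e')$ contains $E'$ and has dimension at most $\rho$, by (1,4,1). Thus (1,3) ii) applies. For a generic *bundle* $E$, it follows that $\operatorname{Sub}(E,e')$ is non-empty of pure dimension $\rho$. By (1,3) i), the points where the subsheaf and the quotient are stable bundles form a dense open subset. These points lie in $A$. This proves ii) except for the assertion on $\pi_Q$.

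3) Fix a point $Q$. Pulling back an extension of vector bundles along $E''(-Q)\subset E''$ gives
$$0\to E'\to\tilde E\to E''(-Q)\to0 .$$
Here $\tilde E\subset E$ is the sheaf of sections whose value at $Q$ lies in $E'_Q$. The invariant $\rho$ of the new sequence is $\rho-n'n''$.

This construction is a morphism between the two stacks of extensions of vector bundles. It is surjective, because $\operatorname{Ext}^1(E'',E')\to\operatorname{Ext}^1(E''(-Q),E')$ is onto. Apply (1,4,1) to the target. We obtain a non-empty, hence dense, open substack $X^0\subset X(e',e'')$ on which
$$\dim\operatorname{Sub}(\tilde E,e')\le\max(0,\rho-n'n'').$$

Now let $E$ be a generic bundle and $A_0$ a component of $A$. By (1,3) i), there is an $E'\in A_0$ whose sequence lies in $X^0$. Any $F\in A$ with $F_Q=E'_Q$ is contained in $\tilde E$. So the fiber of $\pi_Q$ has dimension at most $\max(0,\rho-n'n'')$ at $E'$. This bound at $E'$ persists when $Q$ is moved to a generic point of $C$, by upper semicontinuity of fiber dimension for the map $(F,Q)\mapsto F_Q$ from $A\times C$ to the Grassmann bundle of $E$. Therefore
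$$\dim\pi_Q(A_0)\ \ge\ \rho-\max(0,\rho-n'n'')=\min(\rho,\,n'n'').$$
As $\dim A_0=\rho$ and $\dim\mathbf G(n',E_Q)=n'n''$, this is the remaining assertion. ∎

## 2 Subsheaves of an extension.

Here $E'$ and $E''$ are arbitrary vector bundles and $V=\operatorname{Ext}^1(E'',E')$. We write $E_v$ for the member over $v\in V$ of the universal extension on $C\times V$, and $q:E_v\to E''$ for the projection. A subsheaf $F\subset E_v$ determines four sheaves
$$F'=F\cap E',\qquad F''=q(F),\qquad G'=E'/F',\qquad G''=E''/F''.$$
The types of $F'$ and $F''$ add up to that of $F$, and those of $G'$ and $G''$ to that of $E_v/F$. Any of the four may be zero, and $G',G''$ may have torsion.

**(2,1) Lemma.** *Fix subsheaves $F'\subset E'$ and $F''\subset E''$. The pairs $(v,F)$ that give rise to them form a family of dimension $\dim V+\chi(F'',G')$.*

Proof: For a given $v$, the map $F\mapsto F/F'$ identifies the subsheaves in question with the splittings of
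$$0\to G'\to q^{-1}(F'')/F'\to F''\to0 .$$
The class of this sequence is the image of $v$ under
$$\operatorname{Ext}^1(E'',E')\to\operatorname{Ext}^1(F'',E')\to\operatorname{Ext}^1(F'',G').$$
Both maps are onto, since $\operatorname{Ext}^2$ vanishes. So a splitting exists exactly when $v$ lies in a linear subspace of codimension $\dim\operatorname{Ext}^1(F'',G')$. For each such $v$, the splittings form an affine space of dimension $\dim\operatorname{Hom}(F'',G')$. ∎

**(2,2) Lemma.** *Fix a type $a$. For generic $v\in V$,*
$$\dim\operatorname{Sub}(E_v,a)\le\max_{a'+a''=a}\big[\dim\operatorname{Sub}(E',a')+\dim\operatorname{Sub}(E'',a'')+\chi(a'',e'-a')\big].$$

Proof: Let $Z\to V$ be the relative Quot scheme of pairs $(v,F)$ with $F\subset E_v$ of type $a$. By generic flatness, $Z$ is a finite union of locally closed subvarieties $Z_i$ over which the cokernel of $F\to E''$ is flat. Over $Z_i$, the image $F''$ and the kernel $F'$ are then flat and commute with base change. They define a morphism
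$$Z_i\to\operatorname{Sub}(E',a')\times\operatorname{Sub}(E'',a'')$$
for some $a',a''$ with sum $a$. By (2,1), its fibers have dimension at most $\dim V+\chi(a'',e'-a')$. Hence $\dim Z-\dim V$ is at most the stated maximum. The generic fiber of $Z\to V$ has dimension at most $\dim Z-\dim V$. ∎

## 3 Proof of the bound for the generic extension.

**(3,1) Proposition.** *Fix types $e',e''$ of positive rank and $a=(k,m)$ with $0<k<n$. A generic extension satisfies*
$$\dim\operatorname{Sub}(E,a)\le kd-nm-k(n-k)\min(\lambda,\,g-1).$$

Proof: Relative Quot schemes are proper, so the inequality is an open condition on $X(e',e'')$. This stack is irreducible, so it is enough to find one extension that satisfies it.

Take $E'$ and $E''$ stable. Their subsheaves $F'$ and $F''$ satisfy
$$\deg F'\le\operatorname{rk}F'\cdot\mu(E'),\qquad \deg F''\le\operatorname{rk}F''\cdot\mu(E'').\tag{3,1,1}$$
If the types $a',a''$ of $F',F''$ add up to $a$, then (3,1,1) confines $(a',a'')$ to a finite set that depends only on $e',e'',a$. Choose $E'$ and $E''$ generic, so that (1,3) i) applies to $\operatorname{Sub}(E',a')$ and $\operatorname{Sub}(E'',a'')$ for all these pairs. Then choose $v$ generic and put $E=E_v$.

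If $\operatorname{Sub}(E,a)$ is empty, we are done. Otherwise, pick $F'\subset E'$ and $F''\subset E''$ whose types attain the maximum in (2,2), and call the quotients $G'$ and $G''$. By (2,2), (1,3) i) and the bilinearity of $\chi$,
$$\begin{aligned}
\dim\operatorname{Sub}(E,a)&\le\chi(F',G')+\chi(F'',G'')+\chi(F'',G')\\
&=\chi(F'\oplus F'',\,G'\oplus G'')-\chi(F',G'')\\
&=kd-nm-k(n-k)(g-1)-\chi(F',G'').
\end{aligned}\tag{3,1,2}$$

It remains to bound the last term. Put $r=\operatorname{rk}F'$ and $t=\operatorname{rk}G''$, so that $0\le r\le k$ and $0\le t\le n-k$. By (3,1,1) we have $\deg F'\le r\mu(E')$ and $\deg G''\ge t\mu(E'')$, also when $r$ or $t$ is zero. Hence
$$\begin{aligned}
-\chi(F',G'')&=rt(g-1)-r\deg G''+t\deg F'\\
&\le rt\,(g-1-\lambda)\\
&\le k(n-k)\max(0,\,g-1-\lambda).
\end{aligned}$$
Substituting this in (3,1,2) gives the Proposition. ∎

Proposition (3,1) is the bound $(*)$, so (0,1) follows from (1,4).
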